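\documentclass[journal,a4paper]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,mathtools,amsthm,bm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fqm}{\mathbb{F}_{q^m}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ring}{\mathcal{R}}
\newcommand{\Mul}{\mathcal{M}}
\newcommand{\softO}{\tilde{O}}
\newcommand{\lead}{\operatorname{lead}}
\newcommand{\mA}{\bm{A}}\newcommand{\mB}{\bm{B}}\newcommand{\mC}{\bm{C}}
\newcommand{\mD}{\bm{D}}\newcommand{\mE}{\bm{E}}\newcommand{\mG}{\bm{G}}
\newcommand{\mI}{\bm{I}}\newcommand{\mP}{\bm{P}}\newcommand{\mQ}{\bm{Q}}
\newcommand{\mX}{\bm{X}}\newcommand{\mY}{\bm{Y}}\newcommand{\mO}{\bm{0}}
\newcommand{\vc}{\bm{c}}\newcommand{\ve}{\bm{e}}\newcommand{\vs}{\bm{s}}
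\newcommand{\vt}{\bm{t}}\newcommand{\vu}{\bm{u}}\newcommand{\vv}{\bm{v}}
\SetKwInOut{Input}{Input}

\begin{document}
\title{Fast Approximant Bases over Skew Polynomial Rings, One Constraint at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a simpler proof of the theorem on which Bartz, Jerkovits, Puchinger, and Rosenkilde base their fast decoders in the rank, subspace, and sum-rank metric: left and right approximant bases of a skew polynomial matrix, in ordered weak Popov form for any shift, can be computed in roughly the time of a matrix product.
We impose the linear constraints one by one through elementary row operations and multiply these operations along a binary tree.
Two short observations, on the degree and on the columns of the partial products, show that this already attains the full cost bound.
The proof needs no rank profiles, no matrix inversion, no predictable degree property, and no second algorithm for the right case.
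Its only black box is multiplication.
\end{abstract}

\section{Introduction}

\noindent
We study the computation of approximant bases over the skew polynomial ring $\Ring=\Fqm[x;\sigma]$.
A left approximant of order $d$ of a matrix $\mA\in\Ring^{a\times b}$ is a row vector $\vv$ such that $\vv\mA$ has no terms of degree below $d$.
These vectors form a module, and the task is to find a basis of it in shifted ordered weak Popov form (Definition~\ref{def:basis}).
There is a corresponding task for columns multiplied from the right.
Bartz, Jerkovits, Puchinger, and Rosenkilde \cite{BJPR} reduced the expensive steps in decoding interleaved Gabidulin, lifted interleaved Gabidulin, and linearized Reed--Solomon codes to these two tasks.

\subsection{Main Results}

\noindent
Let $\Mul(d)$ be the cost of one product of skew polynomials of degree at most $d$, and let $\omega$ be the exponent of matrix multiplication.
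The central result of \cite{BJPR}, its Theorem~11, provides algorithms that compute a left and a right approximant basis, for all $a$, $b$, $d$ and every shift, with complexity
\begin{equation*}
\softO\big(a^{\omega-1}\max\{a,b\}\Mul(d)\big)
\ \text{ and }\
\softO\big(\max\{a,b\}b^{\omega-1}\Mul(d)\big),
\end{equation*}
respectively.
We prove this result (Theorem~\ref{thm:main}) by means of a more elementary algorithm with the same input, output specification, and cost.

Being a left approximant amounts to $bd$ scalar constraints.
One step of Gaussian elimination imposes one constraint, and a loop invariant shows that $bd$ steps give the desired basis.
The speed comes from Lemma~\ref{lem:size}: \emph{the product of $n$ steps has degree at most $\lceil n/b\rceil$ and differs from the identity matrix in at most $n$ columns.}
Hence the cost of joining two runs of steps is bounded in proportion to their length, and each level of a binary product tree stays within the target cost.
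Table~\ref{tab:overview} compares the two proofs.

\begin{table*}
\caption{Ingredients of the proof of \cite[Theorem~11]{BJPR} and of the present proof.}
\label{tab:overview}
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{p{2.6cm}|p{7.6cm}|p{6.2cm}}
Task & In \cite{BJPR} & Here \\ \hline\hline
Base case & The order-$1$ algorithm over $\Fqm[x]$, which uses fast rank profiles and matrix inversion, transferred to $\Ring$ (Theorems~7, 9) & Clearing one column (Lemma~\ref{lem:step}) \\ \hline
Weak Popov form & Predictable degrees and pivots via twisted leading matrices; products of weak Popov matrices (Lemmas~1, 3) & Subtracting a smaller row preserves the leading term (Lemma~\ref{lem:invariant}) \\ \hline
Recursion & Composition of approximant bases (Lemma~10) & Regrouping a product (Lemma~\ref{lem:same}) \\ \hline
Complexity & Recurrence in $d$, plus the cost of the linear algebra & One estimate for all calls (Lemmas~\ref{lem:product}, \ref{lem:size}) \\ \hline
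Left and right & Two base cases and two recursions & One algorithm and the opposite ring (Lemma~\ref{lem:opposite})
\end{tabular}
\end{table*}

\subsection{History of Computational Tools}

\noindent
The elimination step and its iteration are classical.
Over ordinary polynomials they appear in the work of Van Barel and Bultheel \cite{VBB} and of Beckermann and Labahn \cite{BL94}, and in coding theory they are known as K\"otter interpolation.
Skew versions are given in \cite{BCL,LMK}.
Halving the list of scalar constraints is the idea of Beckermann and Labahn's algorithm \textsf{SPHPS} \cite{BL94}, and our Algorithm~\ref{alg:rec} is essentially a skew version of it.
Describing the constraints by a constant matrix on whose rows $x$ acts follows \cite{BL00}.

The same recursion was used for interpolation by Nielsen \cite{Nielsen}, and for multivariate syzygies by Naldi and Neiger \cite{NN}, who explicitly view it as a regrouped product of elementary matrices.
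The closest work over skew polynomials is by Bartz, Jerkovits, and Rosenkilde \cite{BJR}.
They impose $n$ evaluation constraints on vectors of length $a$ at cost $\softO(a^\omega\Mul(n))$.
For $n=bd$, a bound of this shape exceeds the one we need by a factor of at least $\min\{a,b\}$.

The established way to save this factor is due to Giorgi, Jeannerod, and Villard \cite{GJV}.
Their \textsf{PM-Basis} algorithm stops the recursion at $b$ constraints and handles these by fast linear algebra, which yields a matrix of degree at most one.
The weak Popov versions in \cite{Neiger,JNV} and the skew versions in \cite{ITW,BJPR} all follow this design.
According to \cite[Remark~8]{BJPR}, the conference paper \cite{ITW} verifies this base case directly instead of transferring it from $\Fqm[x]$.

Our contribution is to show that this second layer can be dropped, and to obtain a short proof from that.
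Both halves of Lemma~\ref{lem:size} have precedents.
The degree bound extends the degree-one property just mentioned to arbitrary runs of $b$ steps, and storing only the non-trivial columns of a transformation is familiar from recursive Gauss--Jordan elimination \cite[Chapter~2]{Storjohann}.
Passing to the opposite ring is standard.

\subsection{Reader's Guide}

\noindent
Section~\ref{sec:prelim} fixes the notation and the cost model.
Section~\ref{sec:bases} contains the algorithm and the proof, which uses no result of \cite{BJPR}.
Section~\ref{sec:conclusion} comments on decoding and on generality, and the appendix works through an example.

\section{Preliminaries}\label{sec:prelim}

\subsection{Cost Model}

We use the cost model of \cite{BJPR}.
A \emph{field operation} is an arithmetic operation in $\Fqm$ or an application of an automorphism of $\Fqm$ over $\Fq$.
Bookkeeping with indices and shifts is not counted, and $\softO(\cdot)$ suppresses logarithmic factors.

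We fix $\omega\geq2$ such that $r\times r$ matrices can be multiplied in $O(r^\omega)$ operations by a bilinear algorithm with coefficients in $\Fq$.
The infimum of these $\omega$ is the matrix multiplication exponent, which is the same for $\Fq$ and $\Fqm$ \cite[Chapter~15]{BCS}.

\subsection{Skew Polynomials}

Let $\sigma$ be an automorphism of $\Fqm$ over $\Fq$.
The ring $\Ring=\Fqm[x;\sigma]$ consists of the finite sums $\sum_{i\geq0}f_ix^i$ with $f_i\in\Fqm$, multiplied according to $x\alpha=\sigma(\alpha)x$ \cite{Ore}.
Degrees add under multiplication, and $\Fq$ is central.
We write $f\equiv0\bmod x^d$ if $f_0=\dots=f_{d-1}=0$.
Since $\sigma$ is bijective, this is equivalent to divisibility by $x^d$ on either side.
Congruences of matrices are entry-wise, and the degree of a matrix is the largest degree of an entry.
The $i$-th row of the identity matrix $\mI$ is denoted by $\ve_i$.

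\subsection{Cost of Operations with Skew Polynomials}

For $\delta\geq1$, let $\Mul(\delta)$ bound the cost of multiplying two elements of $\Ring$ of degree at most $\delta$.
It may be counted over $\Fqm$ or over $\Fq$, and all our complexities refer to the same field as $\Mul$.
We adopt two usual conventions.
\begin{itemize}
\item A field operation costs at most $\Mul(1)$. Over $\Fq$, this holds up to logarithmic factors in $m$ for the bases of \cite{CL09}, which \cite{BJPR} also assumes. We absorb these factors into $\Mul$.
\item The quotient $\Mul(\delta)/\delta$ is non-decreasing. Such a condition is also implicit in the use of the master theorem in \cite{BJPR}.
\end{itemize}
The second convention holds for the bound $O(\delta^{1.635})$ over $\Fqm$ \cite{PW}, and for the bound $\softO(\delta m\min\{\delta,m\}^{\omega-2})$ over $\Fq$ known for the Frobenius automorphism \cite{CLB,YCQ}.
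Together, the conventions imply that $\delta$ field operations cost at most $\Mul(\delta)$.

Since $\Fq$ is central, a bilinear algorithm over $\Fq$ remains valid over $\Ring$.
Hence two $r\times r$ matrices of degree at most $\delta$ can be multiplied in $O(r^\omega\Mul(\delta))$.
In what follows, zero columns of a matrix are never stored.

\begin{lemma}\label{lem:product}
Let $\mX\in\Ring^{a\times a}$ and $\mY\in\Ring^{a\times a'}$ each have degree at most $\delta$ and at most $\kappa$ non-zero columns, where $\delta,\kappa\geq1$.
Then $\mX\mY$ can be computed in $O(a^{\omega-1}\kappa\Mul(\delta))$.
\end{lemma}

\begin{proof}
Let $r=\min\{a,\kappa\}$.
Discard the zero columns of both matrices, and the rows of $\mY$ that match zero columns of $\mX$.
What remains fits in a product of an $a\times r$ by an $r\times\kappa$ matrix.
This consists of $\lceil a/r\rceil\lceil\kappa/r\rceil\leq4a\kappa/r^2$ products of $r\times r$ blocks.
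The cost is $O(a\kappa r^{\omega-2}\Mul(\delta))$, and $r\leq a$.
\end{proof}

\section{Approximant Bases Over $\Fqm[x;\sigma]$}\label{sec:bases}

\subsection{Modules and Matrices over Skew Polynomial Rings}\label{ssec:modules}

We order pairs of integers lexicographically.
For a shift $\vs\in\ZZ^a$ and a non-zero row or column $\vv\in\Ring^a$, let
\begin{equation*}
\lead_{\vs}(\vv):=\max\{(\deg v_j+s_j,\,j)\,:\,v_j\neq0\}.
\end{equation*}
The two components are the \emph{$\vs$-degree} and the \emph{$\vs$-pivot index} of $\vv$.
A square matrix is in \emph{$\vs$-ordered row (column) weak Popov form} if, for each $i$, its $i$-th row (column) is non-zero and has $\vs$-pivot index $i$.

Fix $b\geq1$, and list the coefficients of a row $\sum_j\vv_jx^j\in\Ring^{1\times b}$ as one sequence $[\vv_0\mid\vv_1\mid\cdots]$ of field elements.
Multiplying the row by $x$ from the left applies $\sigma$ to this sequence and moves it $b$ places to the right.
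So the rows whose sequence starts with $n$ zeros form a left submodule.
Keeping the first $n$ entries identifies the quotient with $\Fqm^{1\times n}$, which thus becomes a left $\Ring$-module.
We denote the action by $*$.
Scalars act as usual, and
\begin{equation}\label{eq:action}
x*[c_1,\dots,c_n]=[\sigma(c_{1-b}),\dots,\sigma(c_{n-b})],
\end{equation}
where $c_j:=0$ for $j\leq0$.
Note that $n$ need not be a multiple of $b$.

For $\mC\in\Fqm^{a\times n}$ and a matrix $\mP$ over $\Ring$ with $a$ columns, let $\mP*\mC$ be the matrix whose $i$-th row is $\sum_jP_{ij}*(\ve_j\mC)$.
As for any module,
\begin{equation}\label{eq:assoc}
(\mQ\mP)*\mC=\mQ*(\mP*\mC).
\end{equation}
Since \eqref{eq:action} moves all entries to the right by the same amount, every splitting of the columns satisfies
\begin{align}
\mP*[\mC_1\mid\mC_2]&=[\mP*\mC_1\mid\ \cdots\ ],\label{eq:prefix}\\
\mP*[\mO\mid\mC_2]&=[\mO\mid\mP*\mC_2].\label{eq:suffix}
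\end{align}

\subsection{Left and Right Approximant Bases}

\begin{definition}[cf.~{\cite[Definition~5]{BJPR}}]\label{def:basis}
Let $\mA\in\Ring^{a\times b}$ and $d\geq1$.
\begin{itemize}
\item For $\vs\in\ZZ^a$, a \emph{left approximant basis} for $(\mA,\vs,d)$ is an $a\times a$ matrix in $\vs$-ordered row weak Popov form whose rows are a basis of the left module $\{\vv\in\Ring^{1\times a}:\vv\mA\equiv\mO\bmod x^d\}$.
\item For $\vs\in\ZZ^b$, a \emph{right approximant basis} for $(\mA,\vs,d)$ is a $b\times b$ matrix in $\vs$-ordered column weak Popov form whose columns are a basis of the right module $\{\vv\in\Ring^{b\times1}:\mA\vv\equiv\mO\bmod x^d\}$.
\end{itemize}
\end{definition}

If $\mA=\sum_j\mA_jx^j$, then by the construction of $*$,
\begin{equation}\label{eq:constraints}
\vv\mA\equiv\mO\bmod x^d\iff\vv*[\mA_0\mid\cdots\mid\mA_{d-1}]=\mO.
\end{equation}

Transposition alone does not turn right bases into left bases, as an example in \cite{BJPR} shows.
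It does so if we also pass to the opposite ring.
Let $\Ring':=\Fqm[y;\sigma^{-1}]$ and
\begin{equation*}
\theta:\Ring\to\Ring',\quad\textstyle\sum_if_ix^i\mapsto\sum_i\sigma^{-i}(f_i)y^i.
\end{equation*}
For a matrix $\mX$ over $\Ring$, let $\mX^\dagger:=\theta(\mX)^\top$.

\begin{lemma}\label{lem:opposite}
We have $\theta(fg)=\theta(g)\theta(f)$ for all $f,g\in\Ring$.
A matrix $\mB$ is a right approximant basis for $(\mA,\vs,d)$ if and only if $\mB^\dagger$ is a left approximant basis for $(\mA^\dagger,\vs,d)$ over $\Ring'$.
\end{lemma}

\begin{proof}
The map $\theta$ is an additive bijection.
For $f=\alpha x^i$ and $g=\beta x^j$, both $\theta(fg)$ and $\theta(g)\theta(f)$ equal $\sigma^{-i-j}(\alpha)\sigma^{-j}(\beta)y^{i+j}$.
This proves the first claim and gives $(\mX\mY)^\dagger=\mY^\dagger\mX^\dagger$.
So $\dagger$ turns $\mA\vv$ into $\vv^\dagger\mA^\dagger$, and right combinations of the columns of $\mB$ into left combinations of the rows of $\mB^\dagger$.
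As $\theta$ preserves the positions of the non-zero coefficients, it also preserves the congruence condition and $\lead_{\vs}$.
\end{proof}

\subsection{A Simple Algorithm to Compute Approximant Bases}

By \eqref{eq:constraints} and Lemma~\ref{lem:opposite}, it suffices to solve $\vv*\mC=\mO$ for a constant matrix $\mC$.
Each column of $\mC$ is one constraint.

\subsubsection{Base Case: One Constraint}

Algorithm~\ref{alg:step} clears a column $\vc$.
Left multiplication by its output $\mE$ subtracts $c_ic_p^{-1}$ times row $p$ from each row $i\neq p$, and then multiplies row $p$ by $x$.
We say that the step \emph{selects} $p$.
A row $i$ with $c_i=0$ is neither changed nor used.

\begin{algorithm}[ht]
\caption{$\textsf{Step}(\vc,\vt)$}\label{alg:step}
\Input{$\vc\in\Fqm^{a\times1}$, $\vt\in\ZZ^a$}
\lIf{$\vc=\mO$}{\Return{$(\mI,\vt)$}}
$p\gets$ the index with $c_p\neq0$ for which $(t_p,p)$ is smallest\;
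$\mE\gets\mI$, with column $p$ replaced by $E_{pp}=x$ and $E_{ip}=-c_ic_p^{-1}$ for $i\neq p$\;
\Return{$(\mE,\vt+\ve_p)$}
\end{algorithm}

\begin{lemma}\label{lem:step}
Let $\mE$ be the matrix returned by Algorithm~\ref{alg:step}.
Then $\vu\mapsto\vu\mE$ is a bijection from $\Ring^{1\times a}$ onto $\{\vv\in\Ring^{1\times a}:\vv*\vc=0\}$.
\end{lemma}

\begin{proof}
This is clear for $\vc=\mO$.
Otherwise $c_p\neq0$, so a row $\vv$ is determined by the entries $v_i$, $i\neq p$, and the polynomial $\vv\vc$.
The only non-zero entry of $\mE\vc$ is $xc_p=\sigma(c_p)x$, in position $p$.
Hence $\vv=\vu\mE$ is equivalent to
\begin{equation*}
v_i=u_i\ \text{ for all }i\neq p\quad\text{and}\quad\vv\vc=u_p\sigma(c_p)x.
\end{equation*}
These equations have a solution $\vu$ if and only if the constant coefficient of $\vv\vc$ is zero, and the solution is then unique.
That coefficient is $\vv*\vc$.
\end{proof}

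\subsubsection{Iterative Algorithm}

Algorithm~\ref{alg:iter} clears the columns from left to right.
We use it only to define and analyze the matrix that the fast algorithm will compute.

\begin{algorithm}[ht]
\caption{$\textsf{IterativeBasis}(\mC,\vs)$}\label{alg:iter}
\Input{$\mC\in\Fqm^{a\times n}$, $\vs\in\ZZ^a$}
$(\mP,\vt)\gets(\mI,\vs)$\;
\For{$k=1,\dots,n$}{
$\vc\gets$ column $k$ of $\mP*\mC$\;
$(\mE,\vt)\gets\textsf{Step}(\vc,\vt)$\;
$\mP\gets\mE\mP$\;
}
\Return{$(\mP,\vt)$}
\end{algorithm}

\begin{lemma}\label{lem:invariant}
After $k$ steps of Algorithm~\ref{alg:iter},
\begin{enumerate}
\item the rows of $\mP$ are a basis of the module of all $\vv\in\Ring^{1\times a}$ for which the first $k$ entries of $\vv*\mC$ vanish, and
\item $\lead_{\vs}(\ve_i\mP)=(t_i,i)$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both claims hold for $k=0$.
Assume that they hold for the pair $(\mP,\vt)$ obtained after $k-1$ steps.

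1) The solutions of the first $k-1$ constraints are the rows $\vv\mP$, each for a unique $\vv$.
In particular, the first $k$ columns of $\mP*\mC$ are $[\mO\mid\vc]$.
By \eqref{eq:assoc}--\eqref{eq:suffix}, the $k$-th entry of $(\vv\mP)*\mC$ is therefore $\vv*\vc$.
By Lemma~\ref{lem:step}, the solutions of the first $k$ constraints are the rows $\vu\mE\mP$, each for a unique $\vu$.

2) If $\vc=\mO$, nothing changes.
Otherwise, a row $i\neq p$ changes only if $c_i\neq0$, and then $(t_p,p)<(t_i,i)$ by the choice of $p$.
Subtracting a scalar multiple of a row with smaller $\lead_{\vs}$ does not alter $\lead_{\vs}$.
Multiplying row $p$ by $x$ turns $(t_p,p)$ into $(t_p+1,p)$.
\end{proof}

The next lemma is the reason why the scalar base case is fast enough.

\begin{lemma}\label{lem:size}
Let $\mP$ be the matrix returned by Algorithm~\ref{alg:iter} on an input with $n$ columns.
Then $\mP-\mI$ has at most $n$ non-zero columns, and $\deg\mP\leq\lceil n/b\rceil$.
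\end{lemma}

\begin{proof}
If the index $j$ is never selected, then every factor $\mE$ fixes the column $\ve_j^\top$, and hence so does $\mP$.
At most $n$ indices are selected, which proves the first claim.

Suppose that step $k$ selects $p$.
Before this step, row $p$ of $\mP*\mC$ vanishes in all positions below $k$, by Lemma~\ref{lem:invariant}.
The step multiplies this row by $x$, so by \eqref{eq:action} it then vanishes in all positions below $k+b$.
Inductively, each of the next $b-1$ steps finds $c_p=0$, and so neither changes nor uses row $p$.

Now take at most $b$ consecutive steps and form the product of their matrices $\mE$ by applying their row operations to $\mI$.
We have just seen that a row, once multiplied by $x$, takes no further part.
Thus every operation acts on constant rows only, and the product has degree at most $1$.
The matrix $\mP$ is a product of $\lceil n/b\rceil$ such products.
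\end{proof}

\subsubsection{Recursive Algorithm}

Algorithm~\ref{alg:rec} multiplies the same matrices $\mE$ along a binary tree.
The number $b$, which defines $*$, is the same in all calls.

\begin{algorithm}[ht]
\caption{$\textsf{RecursiveBasis}(\mC,\vs)$}\label{alg:rec}
\Input{$\mC\in\Fqm^{a\times n}$, $\vs\in\ZZ^a$}
\lIf{$n=1$}{\Return{$\textsf{\upshape Step}(\mC,\vs)$}}
$h\gets\lceil n/2\rceil$\;
$(\mP_1,\vt_1)\gets\textsf{RecursiveBasis}(\text{first $h$ columns of }\mC,\ \vs)$\;
$\mG\gets$ last $n-h$ columns of $\mP_1*\mC$\;
$(\mP_2,\vt_2)\gets\textsf{RecursiveBasis}(\mG,\vt_1)$\;
\Return{$(\mP_2\mP_1,\vt_2)$}
\end{algorithm}

\begin{lemma}\label{lem:same}
Algorithms~\ref{alg:iter} and \ref{alg:rec} have the same output.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being clear.
By \eqref{eq:prefix}, the first $h$ steps of Algorithm~\ref{alg:iter} depend only on the first $h$ columns of $\mC$, so they yield $(\mP_1,\vt_1)$.
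By Lemma~\ref{lem:invariant}, $\mP_1*\mC=[\mO\mid\mG]$.
Hence $(\mQ\mP_1)*\mC=[\mO\mid\mQ*\mG]$ for every $\mQ$, by \eqref{eq:assoc} and \eqref{eq:suffix}.
The remaining $n-h$ steps therefore make the same calls to \textsf{Step} as $\textsf{IterativeBasis}(\mG,\vt_1)$, whose output is $(\mP_2,\vt_2)$.
\end{proof}

\begin{theorem}[cf.~{\cite[Theorem~11]{BJPR}}]\label{thm:main}
Let $d\geq1$ and let $\mA\in\Ring^{a\times b}$ have degree less than $d$.
For any $\vs\in\ZZ^a$, Algorithm~\ref{alg:rec} with input $[\mA_0\mid\cdots\mid\mA_{d-1}]$ and $\vs$ returns a left approximant basis for $(\mA,\vs,d)$ and has complexity
\begin{equation*}
O\big(a^{\omega-1}\max\{a,b\}\,\Mul(d)\log(2bd)\big).
\end{equation*}
For any $\vs\in\ZZ^b$, the same algorithm applied to $\mA^\dagger$ yields a right approximant basis for $(\mA,\vs,d)$ with complexity
\begin{equation*}
O\big(\max\{a,b\}\,b^{\omega-1}\Mul(d)\log(2ad)\big).
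\end{equation*}
Both bases have degree at most $d$.
\end{theorem}

\begin{proof}
In the left case, correctness follows from \eqref{eq:constraints} and Lemmas~\ref{lem:invariant} and \ref{lem:same}, and the degree bound from Lemma~\ref{lem:size}.

For the complexity, we represent each returned matrix $\mP$ by the non-zero columns of $\mP-\mI$.
Consider a call with $n\leq bd$ columns, and let
\begin{equation*}
\mu:=\max\{a,b\},\quad\kappa:=\min\{n,\mu\},\quad\delta:=\lceil n/b\rceil\leq d.
\end{equation*}
Suppose that $n\geq2$.
Let $\mD_i:=\mP_i-\mI$, and let $\mY\in\Ring^{a\times b}$ be the matrix whose coefficient sequences are the rows of $\mC$ followed by zeros.
We read off $\mP_1*\mC$ from the coefficients of $\mP_1\mY$.
So, apart from its recursive calls, the call only has to compute
\begin{align*}
\mP_1\mY&=\mY+\mD_1\mY,\\
\mP_2\mP_1-\mI&=\mD_1+\mD_2+\mD_2\mD_1.
\end{align*}
Each of $\mY$, $\mD_1$, $\mD_2$ has degree at most $\delta$ and at most $\kappa$ non-zero columns.
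This holds for $\mY$ by construction, and for the $\mD_i$ by Lemmas~\ref{lem:size} and \ref{lem:same}.
By Lemma~\ref{lem:product}, the two products cost $O(a^{\omega-1}\kappa\Mul(\delta))$.
This bound also covers the $O(a\kappa\delta)$ field operations for the sums, and the $O(a)$ field operations of a call with $n=1$.

We have $\kappa\delta\leq2\mu n/b$: if $n\leq b$, then $\kappa\delta=n$, and otherwise $\kappa\leq\mu$ and $\delta\leq2n/b$.
Since $\Mul(\delta)\leq\delta\Mul(d)/d$, the call costs
\begin{equation*}
O\Big(\frac{n}{bd}\cdot a^{\omega-1}\mu\,\Mul(d)\Big).
\end{equation*}
On each level of the recursion, the values of $n$ add up to at most $bd$.
There are $1+\lceil\log_2(bd)\rceil$ levels, which proves the first bound.

In the right case, we compute a left basis of $\mA^\dagger\in(\Ring')^{b\times a}$ and map it back by Lemma~\ref{lem:opposite}.
This exchanges the roles of $a$ and $b$.
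Applying $\theta$ or $\theta^{-1}$ takes one field operation per coefficient.
So a product in degree $\delta$ over $\Ring'$ costs $O(\Mul(\delta))$, again by Lemma~\ref{lem:opposite}, and converting the input and the output takes $O(\mu bd)$ field operations.
The second bound follows from the first.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} gives the $\softO$-bounds stated in \cite{BJPR}.
For $\omega>2$, the hidden factor can also be lowered to the $\log(2d)$ of \textsf{PM-Basis}.
We describe the left case.
A call with $n\leq\min\{a,b\}$ costs $O(an^{\omega-1}\Mul(1))$, by the proof of Lemma~\ref{lem:product} with $r=\kappa=n$.
The same bound holds with its descendants included, because the sum over the levels is geometric.
For $a<n\leq b$, choose $h=n-a$, which is allowed since Lemma~\ref{lem:same} holds for any $1\leq h<n$.
Here $x$ acts as zero, so $\mG$ is the constant coefficient of $\mP_1$ times the last $a$ columns of $\mC$, and each group of $a$ columns costs $O(a^\omega\Mul(1))$.
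All calls with $n\leq b$ then cost $O(a^{\omega-1}bd\,\Mul(1))$ together, and calls with $n>b$ occur on at most $\lceil\log_2d\rceil$ levels.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

\subsection{Summary}

An approximant basis is a product of $bd$ elimination steps.
Short runs of steps have few non-trivial columns, and long runs gain at most one degree per $b$ steps.
These two facts let a plain product tree reach the complexity of the skew \textsf{PM-Basis} algorithms.

\subsection{Applications}

Algorithms~6--8 of \cite{BJPR}, which perform interpolation and root finding, accept any approximant basis in the sense of Definition~\ref{def:basis}.
Hence Algorithm~\ref{alg:rec} can be substituted there without changing the decoding complexities in the rank, subspace, and sum-rank metric \cite[Theorems~15, 16, and 29]{BJPR}.
The reductions from decoding to approximant bases are separate results, which we have not revisited.

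\subsection{Remarks on Generality}

Section~\ref{sec:bases} never uses that the field is finite.
It applies to any field with an automorphism $\sigma$, which includes the Galois extensions mentioned in \cite{BJPR} and, for $\sigma=\mathrm{id}$, ordinary polynomials.
The cost bounds carry over under the conventions of Section~\ref{sec:prelim}, with the fixed field of $\sigma$ in the role of $\Fq$.

\subsection{Open Problems}

For ordinary polynomials and $b\ll a\leq bd$, partial linearization lowers the cost to $\softO(a^{\omega-1}bd)$ \cite{JNV}.
A comparable saving for skew interpolation is posed as a problem in \cite{BJR}.
Our argument does not provide it, because Lemma~\ref{lem:size} controls the largest degree in $\mP$ and not the average column degree.

\appendix[Example]

Let $\mathbb{F}_4=\mathbb{F}_2(\alpha)$ with $\alpha^2=\alpha+1$ and $\sigma(c)=c^2$.
Take $d=2$, $\vs=[0,0,0]$, and
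\begin{equation*}
\mA=\begin{bmatrix}\alpha&x+1\\x+1&\alpha x\\x&1\end{bmatrix},\quad
\mC=\begin{bmatrix}\alpha&1&0&1\\1&0&1&\alpha\\0&1&1&0\end{bmatrix}.
\end{equation*}
The first two steps select $1$ and $2$.
They give $\vt_1=[1,1,0]$ and
\begin{equation*}
\mP_1=\begin{bmatrix}x&0&0\\\alpha x&x&0\\1&\alpha&1\end{bmatrix},\quad
\mG=\begin{bmatrix}\alpha^2&1\\0&\alpha\\\alpha^2&\alpha\end{bmatrix}.
\end{equation*}
The last two steps select $3$ and $1$.
They give $\vt_2=[2,1,1]$ and
\begin{equation*}
\mP_2=\begin{bmatrix}x&0&x\\\alpha^2&1&\alpha^2\\0&0&x\end{bmatrix}.
\end{equation*}
As Lemma~\ref{lem:size} predicts, each $\mP_i$ has degree $1$ and differs from $\mI$ in two columns.
The resulting left approximant basis is
\begin{equation*}
\mP_2\mP_1=\begin{bmatrix}x^2+x&\alpha^2x&x\\x+\alpha^2&x+1&\alpha^2\\x&\alpha^2x&x\end{bmatrix}.
\end{equation*}

\begin{thebibliography}{99}

\bibitem{BJPR}
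H.~Bartz, T.~Jerkovits, S.~Puchinger, and J.~Rosenkilde, ``Fast decoding of codes in the rank, subspace, and sum-rank metric,'' \emph{IEEE Trans. Inf. Theory}, vol.~67, no.~8, 2021, arXiv:2005.09916.

\bibitem{VBB}
M.~Van~Barel and A.~Bultheel, ``A general module theoretic framework for vector M-Pad\'e and matrix rational interpolation,'' \emph{Numer. Algorithms}, vol.~3, 1992.

\bibitem{BL94}
B.~Beckermann and G.~Labahn, ``A uniform approach for the fast computation of matrix-type Pad\'e approximants,'' \emph{SIAM J. Matrix Anal. Appl.}, vol.~15, no.~3, pp.~804--823, 1994.

\bibitem{BCL}
B.~Beckermann, H.~Cheng, and G.~Labahn, ``Fraction-free row reduction of matrices of skew polynomials,'' in \emph{Proc. ISSAC}, 2002.

\bibitem{LMK}
S.~Liu, F.~Manganiello, and F.~R. Kschischang, ``K\"otter interpolation in skew polynomial rings,'' \emph{Des. Codes Cryptogr.}, vol.~72, no.~3, 2014.

\bibitem{BL00}
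B.~Beckermann and G.~Labahn, ``Fraction-free computation of matrix rational interpolants and matrix GCDs,'' \emph{SIAM J. Matrix Anal. Appl.}, vol.~22, no.~1, pp.~114--144, 2000.

\bibitem{Nielsen}
J.~S.~R. Nielsen, ``Fast K\"otter--Nielsen--H{\o}holdt interpolation in the Guruswami--Sudan algorithm,'' in \emph{Proc. ACCT}, 2014.

\bibitem{NN}
S.~Naldi and V.~Neiger, ``A divide-and-conquer algorithm for computing Gr\"obner bases of syzygies in finite dimension,'' in \emph{Proc. ISSAC}, 2020, arXiv:2002.06404.

\bibitem{BJR}
H.~Bartz, T.~Jerkovits, and J.~Rosenkilde, ``Fast K\"otter--Nielsen--H{\o}holdt interpolation over skew polynomial rings and its application in coding theory,'' 2022, arXiv:2207.01319.

\bibitem{GJV}
P.~Giorgi, C.-P. Jeannerod, and G.~Villard, ``On the complexity of polynomial matrix computations,'' in \emph{Proc. ISSAC}, 2003, pp.~135--142.

\bibitem{Neiger}
V.~Neiger, ``Bases of relations in one or several variables: fast algorithms and applications,'' Ph.D. dissertation, ENS de Lyon, 2016.

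\bibitem{JNV}
C.-P. Jeannerod, V.~Neiger, and G.~Villard, ``Fast computation of approximant bases in canonical form,'' \emph{J. Symbolic Comput.}, vol.~98, 2020, arXiv:1801.04553.

\bibitem{ITW}
H.~Bartz, T.~Jerkovits, S.~Puchinger, and J.~Rosenkilde, ``Fast root finding for interpolation-based decoding of interleaved Gabidulin codes,'' in \emph{Proc. IEEE Information Theory Workshop}, 2019.

\bibitem{Storjohann}
A.~Storjohann, ``Algorithms for matrix canonical forms,'' Ph.D. dissertation, ETH Z\"urich, 2000.

\bibitem{BCS}
P.~B\"urgisser, M.~Clausen, and M.~A. Shokrollahi, \emph{Algebraic Complexity Theory}. Springer, 1997.

\bibitem{Ore}
{\O}.~Ore, ``Theory of non-commutative polynomials,'' \emph{Ann. of Math.}, vol.~34, no.~3, pp.~480--508, 1933.

\bibitem{CL09}
J.-M. Couveignes and R.~Lercier, ``Elliptic periods for finite fields,'' \emph{Finite Fields Appl.}, vol.~15, no.~1, pp.~1--22, 2009.

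\bibitem{PW}
S.~Puchinger and A.~Wachter-Zeh, ``Fast operations on linearized polynomials and their applications in coding theory,'' \emph{J. Symbolic Comput.}, vol.~89, pp.~194--215, 2018.

\bibitem{CLB}
X.~Caruso and J.~Le~Borgne, ``Fast multiplication for skew polynomials,'' in \emph{Proc. ISSAC}, 2017, pp.~77--84.

\bibitem{YCQ}
K.~Ye, Y.~Cao, and R.~Qiu, ``Complexity of low-degree skew polynomial multiplication over finite fields,'' 2026, arXiv:2607.00476.

\end{thebibliography}
\end{document}
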